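\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{dvol}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\w}{\wedge}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{$G_2$ flux compactifications without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the scalar potential of all five ten-dimensional string theories on a closed spin seven-manifold from one real superpotential $P$, without truncating the Kaluza--Klein tower. The metric, warp factor, dilaton and fluxes have arbitrary internal profiles, and the two internal spinors of type II are independent. We prove that, off shell, the potential equals $\cG^{MN}P_MP_N-4P^2$ plus two explicit terms. One measures the failure of the sources to be calibrated. The other is non-positive and vanishes when $P$ is stationary in the warp profile and the spinor. We show that these two fields can be eliminated uniquely near any supersymmetric vacuum at which $P$ is a simple eigenvalue of the gravitino mass operator. The critical points of $P$ are exactly the solutions of the Killing spinor equations. The known truncated superpotentials are special cases, except for the sign of the Romans term. Correcting it changes the conformal dimension of the $B_2$ axions in supersymmetric type IIA vacua from $6$ to $4$.
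\end{abstract}

\section{Introduction}

Compactifications on seven-manifolds with $G_2$ structure lead to minimal supergravity in three dimensions and have become a testing ground for moduli stabilisation and scale separation. Their scalar sector is governed by a field-space metric and a real superpotential,
\begin{equation}\label{eq:N1}
V=\cG^{MN}P_MP_N-4P^2 .
\end{equation}
This structure was found for type IIA orientifolds in \cite{FTV} and for type IIB in \cite{EFT}, and was matched to the smeared bispinor equations in \cite{VH}. Its most general form is due to Aikot, Miao, Tringas and Wrase \cite{AMTW}, who treat all five string theories and include the two-form sectors. The vacua and spectra of their theories were analysed in \cite{ACW}.

A second line of work keeps all Kaluza--Klein modes and regards the superpotential as a functional. De la Ossa, Larfors, Magill and Svanes constructed such a functional for the heterotic string \cite{dlO}. Ashmore and Sethi recently did so for warped M-theory backgrounds on eight-manifolds \cite{AS}. Both works show that the critical points reproduce the supersymmetry conditions. For type II, these conditions are known in the language of $G_2\times G_2$ structures \cite{JW,DLPPT,MT}.

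\subsubsection*{Motivation and scope}

The derivation of \eqref{eq:N1} in \cite{AMTW} assumes a finite consistent truncation with no one-forms, with two-forms in $\Lambda^2_{14}$, and with constant warp factor and dilaton. It also requires a strict $G_2$ structure, which excludes O4/O8- and O3/O7-planes. The functionals of \cite{dlO,AS} need no truncation, but they do not cover type IIB or the Romans mass. To our knowledge they have not been shown to generate the potential away from their critical points.

Here we drop all of these assumptions and establish four results.
\begin{enumerate}
\item One functional, \eqref{eq:Pforms}, serves for all five theories. It determines the full off-shell potential through the identity \eqref{eq:main}, which is our main result.
\item Its critical points are exactly the solutions of the Killing spinor equations. Romans mass, external $H$-flux and spinors of unequal norm are allowed.
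\item The warp profile and the spinor are auxiliary fields, and can be eliminated near a non-degenerate supersymmetric vacuum. Without sources, \eqref{eq:N1} then holds exactly on an open set of the infinite-dimensional field space.
\item The Romans term has the opposite sign to that in \cite{AMTW,ACW}. As a result, the universal dimension $\Delta_b=6$ of \cite{ACW} becomes $\Delta_b=4$.
\end{enumerate}

Several ingredients are borrowed. Writing a flux potential as an indefinite sum of squares is familiar from compactifications to four or more dimensions \cite{LMMT,CSW,GMT}. The signs of the squares follow the pattern of the Ward identity of maximal gauged supergravity \cite{NS}, whose untruncated counterpart is the $E_{8(8)}$ theory of \cite{BS}. The untruncated potential of M-theory on seven-manifolds was obtained from four-dimensional superspace in \cite{BBGLR}. What we add is the identification of the squares with the gradient of one real functional, and the elimination of the negative ones.

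We work at two-derivative order, together with the Green--Schwarz terms in the heterotic and type I theories. Sources are smooth densities of arbitrary profile. We do not treat their singular limit, the dynamics of brane positions, or the couplings of three-dimensional vectors.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:prelim} collects the spinor geometry. Section~\ref{sec:general} sets up the reduction and states the main identity. It is proved for type II in Section~\ref{sec:II}, and for the heterotic and type I theories in Section~\ref{sec:het}. Section~\ref{sec:aux} eliminates the auxiliary fields, Section~\ref{sec:orient} specialises to orientifolds, and Section~\ref{sec:concl} concludes. The ten-dimensional input is derived in two appendices.

\section{Geometric preliminaries on $G_2\times G_2$ structures}\label{sec:prelim}

Throughout, $X$ is a closed, connected spin seven-manifold with metric $g$. Functions are integrated with the Riemannian volume form $\vol$.

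\subsection{Real spinors and forms}

Spinors on $X$ are real and have eight components. We use real antisymmetric matrices with $\{\gamma_m,\gamma_n\}=-2g_{mn}$ and $\gamma_{1\dots7}=1$. The Clifford image of a form is written $\slashed\alpha$ or $\cl(\alpha)$, and $\alpha_m\equiv\iota_m\alpha$. Transposition acts on $p$-forms as $\alpha^T=(-1)^{p(p+1)/2}\alpha$. Hence $\ip{\eta}{\slashed\alpha\eta}=0$ for $p=1,2,5,6$.

Both the even forms and the odd forms are mapped isomorphically onto the $8\times8$ matrices. We set
\begin{equation}
(\alpha,\beta)=\tfrac18\tr\big(\slashed\alpha^T\slashed\beta\big).
\end{equation}
For polyforms of equal parity this is the usual inner product. For opposite parity, $(\alpha,\beta)\,\vol=(\alpha^T\w\beta)_7$. This pairing is independent of the metric and invariant under multiplying both arguments by $e^B$.

Let $\alpha$ have parity $t=(-1)^p$, and let $e^m=\dd y^m\w$. Left multiplication by $\gamma^m$ acts on $\alpha$ as $e^m-\iota^m$, and right multiplication acts as $t(e^m+\iota^m)$. Solving for $e^m$ and iterating gives, for a two-form $b$, a three-form $H$ and a symmetric tensor $k$,
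\begin{align}
\cl(\dd\alpha)&=\tfrac12\big(\gamma^m\nabla_m\slashed\alpha+t\,\nabla_m\slashed\alpha\,\gamma^m\big),\label{eq:cld}\\
\cl(b\w\alpha)&=\tfrac14\big(\slashed b\slashed\alpha+\slashed\alpha\slashed b+t\,b^{mn}\gamma_m\slashed\alpha\gamma_n\big),\label{eq:clb}\\
\cl(H\w\alpha)&=\tfrac18\big(\slashed H\slashed\alpha+\gamma^m\slashed\alpha\slashed H_m+t\,\slashed H_m\slashed\alpha\gamma^m+t\,\slashed\alpha\slashed H\big),\label{eq:clH}\\
k^{mn}\gamma_m\slashed\alpha\gamma_n&=t\,\cl\big((2k^{mn}e_m\iota_n-\tr k)\alpha\big).\label{eq:clk}
\end{align}
For $\dd_H=\dd-H\w$, and $\alpha,\beta$ both of parity $t$, the Leibniz rule gives
\begin{equation}\label{eq:ibp}
\big[(\alpha,\dd_H\beta)-(\dd_H\alpha,\beta)\big]\vol=t\,\dd(\alpha^T\w\beta)_6 .
\end{equation}

\subsection{$G_2$ structures and spinor doublets}

For a unit spinor $\eta$, the spinors $\eta,\gamma_m\eta$ form an orthonormal basis. The associated $G_2$ structure is
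\begin{equation}\label{eq:fierz}
\Phi_{mnp}=-\ip{\eta}{\gamma_{mnp}\eta},\qquad \Psi=\star\Phi,\qquad 8\eta\eta^T=\cl(1-\Psi)=\cl(\vol-\Phi).
\end{equation}
A form $\alpha\in\Lambda^2_{14}$ annihilates $\eta$, and $\slashed\alpha^2=-|\alpha|^2+\cl(\alpha\w\alpha)$. Therefore $\star\alpha=-\alpha\w\Phi$, which is also the convention of \cite{AMTW,ACW}. Applying \eqref{eq:cld} to $\vol-\Phi$ and taking the expectation value in $\eta$ gives
\begin{equation}\label{eq:tau0}
\ip{\eta}{\slashed\nabla\eta}\,\vol=\tfrac18\,\Phi\w\dd\Phi .
\end{equation}

We treat type IIA and type IIB together, with $s=-1$ and $s=+1$ respectively. The internal spinor is a doublet $\chi=(\chi_1,\chi_2)$, acted on by
\begin{equation}
\Gamma_m=\mathrm{diag}(\gamma_m,s\gamma_m),\qquad \Sigma=\mathrm{diag}(1,-1).
\end{equation}
Slashed quantities acting on a doublet are built with $\Gamma_m$. For $|\chi|=1$ we write $\chi_i=a_i\eta_i$, with $|\eta_i|=1$ and $a_1^2+a_2^2=1$. The $\eta_i$ define two $G_2$ structures $(\Phi_i,\Psi_i)$. At a point where $a_i=0$, any unit spinor may be used for $\eta_i$.

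\subsection{The Lichnerowicz formula with torsion}

Define $\nabla^H_m=\nabla_m-\frac14\Sigma\slashed H_m$ and $D^H=\slashed\nabla-\frac14\Sigma\slashed H$. Bismut's formula \cite{Bismut} reads
\begin{equation}
(D^H)^2=(\nabla^H)^\dagger\nabla^H+\tfrac14\big(R-\tfrac12|H|^2-\Sigma\cl(\dd H)\big).
\end{equation}
It follows from the ordinary Lichnerowicz formula, using $\{\Gamma_m,\slashed H\}=-2\slashed H_m$ and $\slashed H^2+\slashed H_m\slashed H^m=-2|H|^2$. We apply it to $e^{-f/2}\chi$, for any function $f$ and any doublet $\chi$. With $n=|\chi|^2$, the result is
\begin{multline}\label{eq:lich}
\int_X e^{-f}\Big(|\nabla^H\chi|^2-\big|(D^H-\tfrac12\slashed\partial f)\chi\big|^2\Big)\\
=\int_X e^{-f}\Big(-\tfrac n4\big(R+|\dd f|^2-\tfrac12|H|^2\big)+\tfrac12\,\dd f\cdot\dd n+\tfrac14\ip{\chi}{\Sigma\cl(\dd H)\chi}\Big).
\end{multline}

\section{General reduction from 10D to 3D}\label{sec:general}

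We present the set-up for type II. The changes needed for the other three theories are given in Section~\ref{sec:het}.

\subsection{Metric ansatz, fluxes and sources}

We use the string frame, with $2\pi\sqrt{\alpha'}=1$, and take
\begin{equation}
\dd s_{10}^2=e^{2A}g_{\mu\nu}\dd x^\mu\dd x^\nu+g_{mn}\dd y^m\dd y^n .
\end{equation}
The following combinations will recur:
\begin{equation}
\mu=e^{A-2\phi}\,\vol,\qquad e^{-\sigma}=e^{-2\phi}\sqrt g,\qquad f=2\phi-3A .
\end{equation}
The three-dimensional Einstein frame is the condition $\int_X\mu=1$, which we always impose.

All fluxes are described by internal forms. The RR polyform $F$ has parity $-s$. The external NSNS flux, equal to $h$ times the warped volume form, is traded for its dual $H_7=e^{-2\phi}h\,\vol$. With $\dd H^{\rm bg}=0$ and $\dd_{\rm bg}=\dd-H^{\rm bg}\w$, the field strengths are
\begin{equation}\label{eq:fluxes}
\begin{gathered}
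H=H^{\rm bg}+\dd B,\qquad F=e^B\w\big(F^{\rm bg}+\dd_{\rm bg}C\big),\\
H_7=H_7^{\rm bg}+\dd B_6+\big[C^T\w\big(F^{\rm bg}+\tfrac12\dd_{\rm bg}C\big)\big]_7 .
\end{gathered}
\end{equation}
The last term is fixed by the RR field equation, as shown in Appendix~\ref{app:10d}.

The RR Bianchi identity is
\begin{equation}\label{eq:bianchi}
\dd_HF=\sum_a t_a\,j_a,\qquad j_a=\theta_a\w e^{\mathcal F_a}.
\end{equation}
Here $t_a=+1$ for D-branes and $t_a=-1$ for O-planes. The decomposable form $\theta_a$ is the oriented transverse density of the source, and $\mathcal F_a$ is its worldvolume flux. In a frame that skew-diagonalises $\mathcal F_a$ along the source, $\slashed j_a$ is a product of $\slashed\theta_a$ with factors such as $1+\mathcal F_{12}\gamma_{12}$. Hence
\begin{equation}
\slashed j_a=|j_a|\,U_a,\qquad U_a^TU_a=1,\qquad |j_a|=|\theta_a|\sqrt{\det(1+\mathcal F_a)} ,
\end{equation}
with the determinant taken along the source. Thus $|j_a|$ is the DBI density.

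The scalar potential is $V=V_{\rm curv}+V_{\rm flux}+V_{\rm loc}$, where (see Appendix~\ref{app:kin})
\begin{align}
V_{\rm curv}&=-\frac12\int_X e^{-f}\big(R+|\dd f|^2-3|\dd A|^2\big),\label{eq:Vcurv}\\
V_{\rm flux}&=\frac14\int_X e^{-f}\big(|H|^2+h^2+e^{2\phi}|F|^2\big),\\
V_{\rm loc}&=\frac12\sum_a t_a\int_X e^{3A-\phi}|j_a| .
\end{align}

\subsection{The kinetic terms}

The scalars are $\varphi=(g,\sigma,B,C,B_6)$, which make up $121$ functions on $X$. They include the duals of the NSNS and RR vectors. The seven duals of the Kaluza--Klein vectors appear in neither $V$ nor $P$, and we omit them.

We describe a variation of the scalars by $\delta\sigma$ together with
\begin{equation}\label{eq:tangent}
k=\delta g,\quad b=\delta B,\quad c=e^B\w\delta C,\quad e^{-2\phi}\iota_v\vol=\delta B_6+\tfrac s2\,(C^T\w\delta C)_6 .
\end{equation}
By \eqref{eq:fluxes} and \eqref{eq:ibp},
\begin{equation}\label{eq:dflux}
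\delta H=\dd b,\qquad \delta F=b\w F+\dd_Hc,\qquad \delta H_7=\dd\big(e^{-2\phi}\iota_v\vol\big)+(F,c)\,\vol .
\end{equation}
The field-space metric, derived in Appendix~\ref{app:kin}, is
\begin{equation}\label{eq:metric}
\cG_{MN}\delta\varphi^M\delta\varphi^N=\int_X\mu\Big[\tfrac12\delta\sigma^2+\tfrac18\big(k_{mn}k^{mn}+b_{mn}b^{mn}\big)+\tfrac14|v|^2+\tfrac14e^{2\phi}|c|^2\Big].
\end{equation}
We call the remaining data, $\mu$ and a unit doublet $\chi$, the \emph{auxiliary fields}. The potential does not depend on $\chi$, which only selects the supersymmetry that is made manifest.

\subsection{Real superpotential and scalar potential}

Define the symmetric and antisymmetric matrices
\begin{equation}
\bF=\frac{e^\phi}{8}\begin{pmatrix}0&\slashed F\\ \slashed F^T&0\end{pmatrix},\qquad
\bK=\frac{e^\phi}{8}\begin{pmatrix}0&\slashed c\\ -\slashed c^{\,T}&0\end{pmatrix},
\end{equation}
both of which anticommute with $\Sigma$, and the operators
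\begin{equation}
\sD=D^H-\tfrac12\slashed\partial f-\bF,\qquad \sE=\tfrac12\slashed\partial A+\tfrac14h\Sigma+\bF .
\end{equation}
The supersymmetry variations of the fermions are encoded in
\begin{equation}\label{eq:shifts}
\psi_m=\big(\nabla^H_m+\tfrac12\partial_mA+\bF\Gamma_m\big)\chi,\qquad \lambda=(\sD-2\sE)\chi,\qquad \nu=(\sD-\sE)\chi .
\end{equation}
We call
\begin{equation}\label{eq:M}
\cM=e^A(\sD-\sE)=e^A\big(D^H+\slashed\partial(A-\phi)-\tfrac14h\Sigma-2\bF\big)
\end{equation}
the gravitino mass operator. It is elliptic, and symmetric with respect to the measure $\mu$. Appendix~\ref{app:10d} shows that the Killing spinor equations are
\begin{equation}\label{eq:KSE}
\psi_m=0,\qquad\lambda=0,\qquad\cM\chi=m\chi ,
\end{equation}
where the constant $m$ is related to the AdS radius by $2|m|=1/L$.

The superpotential is the expectation value of $\cM$ in a unit doublet,
\begin{equation}\label{eq:P}
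P=\int_X\mu\,\ip{\chi}{\cM\chi}=\int_X e^{2A-2\phi}\,\ip{\chi}{(D^H-\tfrac14h\Sigma-2\bF)\chi}.
\end{equation}
Let $\Omega$ be the polyform with the parity of $F$ and with $\slashed\Omega=8\eta_1\eta_2^T$. By \eqref{eq:fierz} and \eqref{eq:tau0},
\begin{multline}\label{eq:Pforms}
P=\frac14\int_X e^{2A}\Big\{e^{-2\phi}\Big[a_1^2\big(\tfrac12\Phi_1\w\dd\Phi_1+\Psi_1\w H\big)+s\,a_2^2\big(\tfrac12\Phi_2\w\dd\Phi_2-\Psi_2\w H\big)\Big]\\
-(a_1^2-a_2^2)H_7-2a_1a_2\,e^{-\phi}(F,\Omega)\,\vol\Big\}.
\end{multline}

To define $P_M$ we must say how the auxiliary fields follow a variation of the scalars. We hold $\mu$ fixed. We compare spinors for different metrics by varying the frame symmetrically, as in \cite{BG}, and we rotate the doublet by
\begin{equation}\label{eq:lift}
\delta_\varphi\chi=\tfrac14\Sigma(\slashed b-\slashed v)\chi+2\bK\chi .
\end{equation}
This preserves $|\chi|$. Finally, set
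\begin{equation}
\rho=\cM\chi-P\chi,\qquad V_{\rm cal}=\frac12\sum_a t_a\int_X e^{3A-\phi}|j_a|\,|\chi_1-U_a\chi_2|^2 .
\end{equation}

Our main result is that, for every smooth configuration and every unit doublet,
\begin{equation}\label{eq:main}
\boxed{\;V=\cG^{MN}P_MP_N-4P^2-\int_X\mu\Big(4|\rho|^2-\sum_m\ip{\Gamma_m\chi}{\rho}^2\Big)+V_{\rm cal}\;}
\end{equation}
No field equation is used. Since the $\Gamma_m\chi$ are orthonormal, the bracket lies between $3|\rho|^2$ and $4|\rho|^2$. We will see that $\rho=0$ says that $P$ is stationary in the auxiliary fields. When it holds, $P_M$ does not depend on the prescription \eqref{eq:lift}. The condition $\chi_1=U_a\chi_2$ is the $\kappa$-symmetry, or calibration, condition for a source \cite{MS}.

\section{Type II flux compactifications}\label{sec:II}

We prove \eqref{eq:main} in three steps. We first express $V$ through the spinors \eqref{eq:shifts}, then do the same for $\delta P$, and finally contract with the metric \eqref{eq:metric}.

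\subsection{The scalar potential as a sum of squares}

In this subsection $n=|\chi|^2$ is arbitrary. Define
\begin{equation}
Q(\chi)=2\int_X e^{-f}\big(|\psi|^2+|\lambda|^2-2|\nu|^2\big)=2\int_X e^{-f}\big(|\psi|^2-|\sD\chi|^2+2|\sE\chi|^2\big),
\end{equation}
and expand the last bracket in powers of $\bF$. All cross terms containing $h$ vanish, because $\Sigma\Gamma_m$ and $\Sigma\bF$ are antisymmetric.

The terms without $\bF$ are the bracket on the left of \eqref{eq:lich}, plus
\begin{equation}
n\big(\tfrac34|\dd A|^2+\tfrac18h^2\big)+\tfrac12\,\dd A\cdot\dd n .
\end{equation}
The quadratic terms form a trace, since $\eta_i,\gamma_m\eta_i$ is an orthonormal basis:
\begin{equation}\label{eq:trace}
\sum_m|\bF\Gamma_m\chi|^2+|\bF\chi|^2=\tfrac18\,n\,e^{2\phi}|F|^2 .
\end{equation}
With $J^m=\ip{\chi}{[\bF,\Gamma^m]\chi}=2\ip{\chi}{\bF\Gamma^m\chi}$, the linear terms are
\begin{equation}\label{eq:linear}
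2\ip{\nabla^H_m\chi}{\bF\Gamma^m\chi}+2\ip{D^H\chi}{\bF\chi}+\partial_m(3A-\phi)J^m .
\end{equation}
By \eqref{eq:cld} with $t=-s$, the part containing derivatives of $\chi$ is
\begin{equation}
2\ip{\nabla_m\chi}{[\bF,\Gamma^m]\chi}=\nabla_mJ^m-\partial_m\phi\,J^m+\tfrac12e^\phi\ip{\chi_1}{\cl(\dd F)\chi_2}.
\end{equation}
By \eqref{eq:clH}, the part containing $H$ is
\begin{multline}
-\tfrac14\ip{\chi}{\big(\Sigma\slashed H\bF+\bF\slashed H\Sigma-\Sigma\slashed H_m\bF\Gamma^m-\Gamma^m\bF\slashed H_m\Sigma\big)\chi}\\
=-\tfrac12e^\phi\ip{\chi_1}{\cl(H\w F)\chi_2}.
\end{multline}
Hence \eqref{eq:linear} equals $e^f\nabla_m(e^{-f}J^m)+\frac12e^\phi\ip{\chi_1}{\cl(\dd_HF)\chi_2}$.

Let $e^{-f}\,\mathcal U$ denote the integrand of $V_{\rm curv}+V_{\rm flux}$. Adding the three orders gives
\begin{equation}\label{eq:Qgen}
Q(\chi)=\int_X e^{-f}\Big(n\,\mathcal U+\dd n\cdot\dd(f+A)+e^\phi\ip{\chi_1}{\cl(\dd_HF)\chi_2}+\tfrac12\ip{\chi}{\Sigma\cl(\dd H)\chi}\Big).
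\end{equation}
Now use $\dd H=0$, the Bianchi identity \eqref{eq:bianchi}, and $2\ip{\chi_1}{U_a\chi_2}=n-|\chi_1-U_a\chi_2|^2$. We obtain
\begin{equation}\label{eq:Qn}
Q(\chi)+V_{\rm cal}(\chi)=\delta_nV ,
\end{equation}
where $\delta_nV$ is the variation of $V$ under $\delta A=n/3$ at fixed scalars. For $n=1$ we have $\delta_nV=V$, so that
\begin{equation}\label{eq:squares}
V=2\int_X e^{-f}\big(|\psi|^2+|\lambda|^2-2|\nu|^2\big)+V_{\rm cal}.
\end{equation}

\subsection{The variation of the superpotential}

From now on $|\chi|=1$, and we abbreviate $w=e^{2A-2\phi}$. For an arbitrary variation with $\delta\mu=u\mu$, we claim that
\begin{multline}\label{eq:dP}
\delta P=\int_X w\Big[\tfrac12\ip{(k^{mn}-b^{mn}\Sigma)\Gamma_m\chi}{\psi_n}+\delta\sigma\ip{\chi}{\lambda}+\tfrac12v^m\ip{\Sigma\chi}{\psi_m+\Gamma_m\lambda}\\
+2\ip{\bK\Gamma^m\chi}{\psi_m}+2\ip{\bK\chi}{\lambda}+2\ip{u\chi+\delta\chi-\delta_\varphi\chi}{\nu}\Big].
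\end{multline}
We verify this one field at a time. Note that $w\,\vol$ is proportional to $\mu^2e^\sigma$, and $h$ to $e^\sigma H_7$.

\paragraph{Auxiliary fields.}
The integrand of \eqref{eq:P} is quadratic in $\mu$, and $\cM$ is symmetric. This gives $2\ip{u\chi+\delta\chi}{\nu}$.

\paragraph{Dilaton.}
Here $\delta w=w\,\delta\sigma$, $\delta h=h\,\delta\sigma$ and $\delta\bF=\frac12\bF\,\delta\sigma$. The result is $\delta\sigma\ip{\chi}{(D^H-\frac12h\Sigma-3\bF)\chi}=\delta\sigma\ip{\chi}{\lambda}$.

\paragraph{Metric.}
At fixed $\mu$ and $\sigma$, both $w\,\vol$ and $h$ are fixed, and $\delta\phi=\frac14\tr k$. Only the totally antisymmetric part of the spin connection enters $\ip{\chi}{\slashed\nabla\chi}$. Its change under a symmetric variation of the frame contains no derivative of $k$. Therefore
\begin{equation}
\delta\ip{\chi}{D^H\chi}=-\tfrac12k^{mn}\ip{\chi}{\Gamma_m\nabla^H_n\chi}.
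\end{equation}
The frame components of $e^\phi F$ change by $e^\phi\big(\frac14\tr k-\frac12k^{mn}e_m\iota_n\big)F$. By \eqref{eq:clk}, this means $\delta\bF=\frac14k^{mn}\Gamma_m\bF\Gamma_n$. The two contributions add up to $\frac12k^{mn}\ip{\Gamma_m\chi}{\psi_n}$.

\paragraph{Two-form.}
By \eqref{eq:clb}, $\delta\bF=\frac14\Sigma\big(\{\slashed b,\bF\}-b^{mn}\Gamma_m\bF\Gamma_n\big)$, and so
\begin{equation}
-2\ip{\chi}{\delta\bF\chi}=\ip{\Sigma\slashed b\chi}{\bF\chi}-\tfrac12b^{mn}\ip{\Sigma\Gamma_m\chi}{\bF\Gamma_n\chi}.
\end{equation}
Next we use $\cl(\dd b)=\frac12\{\Gamma^m,\nabla_m\slashed b\}$ and $\{\Gamma^m,\slashed b\}=2\Gamma^m\slashed b+2b^{mn}\Gamma_n$, and integrate by parts:
\begin{multline}
-\tfrac14\int_X w\,\ip{\chi}{\Sigma\cl(\dd b)\chi}\\
=-\tfrac12\int_X w\Big[\ip{\Sigma\slashed b\chi}{(\slashed\nabla+\slashed\partial(A-\phi))\chi}+b^{mn}\ip{\Sigma\Gamma_m\chi}{\nabla_n\chi}\Big].
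\end{multline}
The sum of the two is $-\frac12\ip{\Sigma\slashed b\chi}{\nu}-\frac12b^{mn}\ip{\Sigma\Gamma_m\chi}{\psi_n}$. Indeed, the $H$-terms needed to complete $\nu$ and $\psi_n$ cancel each other, because $\ip{\slashed b\chi}{\slashed H\chi}=b^{mn}\ip{\chi}{\Gamma_m\slashed H_n\chi}$. The missing terms in $h$ and $\partial_nA$ vanish by antisymmetry.

\paragraph{Six-form.}
Integrating by parts in $-\frac14\int e^{2A}\ip{\chi}{\Sigma\chi}H_7$ gives the contribution
\begin{equation}
\tfrac12v^m\ip{\Sigma\chi}{(\nabla_m+\partial_mA)\chi}=\tfrac12v^m\ip{\Sigma\chi}{\psi_m-\Gamma_m\sE\chi}.
\end{equation}
The $\bF$-terms on the right cancel, since $(\Sigma\Gamma_m\bF)^T=\Sigma\bF\Gamma_m$. Substituting $\sE\chi=\nu-\lambda$ yields the $v$-terms of \eqref{eq:dP}.

\paragraph{RR potentials.}
Equations \eqref{eq:cld} and \eqref{eq:clH}, now with $t=s$, give
\begin{equation}
\delta\bF=\tfrac12\{\Gamma^m,(\nabla_m-\partial_m\phi)\bK\}-\tfrac18\Sigma\big(\{\slashed H,\bK\}+\slashed H_m\bK\Gamma^m+\Gamma^m\bK\slashed H_m\big).
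\end{equation}
After integration by parts, $-2\ip{\chi}{\delta\bF\chi}$ contributes
\begin{equation}
2\ip{\bK\Gamma^m\chi}{\nabla^H_m\chi}-2\ip{\bK\chi}{D^H\chi}+\partial_m(4A-2\phi)\ip{\chi}{\bK\Gamma^m\chi}.
\end{equation}
By \eqref{eq:dflux} there is also a variation $\delta h=e^{2\phi}(F,c)$. By the trace argument used in \eqref{eq:trace}, it contributes
\begin{equation}
-\tfrac14e^{2\phi}(F,c)\ip{\chi}{\Sigma\chi}=2\ip{\bK\Gamma^m\chi}{\bF\Gamma_m\chi}+2\ip{\bK\chi}{\bF\chi}.
\end{equation}
The sum is $2\ip{\bK\Gamma^m\chi}{\psi_m}-2\ip{\bK\chi}{\sD\chi}$. Substituting $\sD\chi=2\nu-\lambda$ completes the proof of \eqref{eq:dP}.

\subsection{Contraction with the field-space metric}

With the prescription \eqref{eq:lift}, the last term of \eqref{eq:dP} is absent. Work in an orthonormal frame, let $I,J=0,\dots,7$, and put $\psi_0=\lambda$. Introduce the orthonormal bases $e^1_I=(\eta_1,\gamma_m\eta_1)$ and $e^2_I=(\eta_2,s\gamma_m\eta_2)$, and the $8\times8$ matrices
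\begin{equation}
\begin{gathered}
S_{IJ}=\ip{e^1_I}{(\psi_J)_1},\qquad T_{IJ}=\ip{e^2_J}{(\psi_I)_2},\qquad c_{IJ}=\ip{e^1_I}{\slashed c\,e^2_J},\\
Z=a_1S+a_2T,\qquad W=a_2S-a_1T .
\end{gathered}
\end{equation}
Since $a_1^2+a_2^2=1$, the map $(S,T)\mapsto(Z,W)$ is orthogonal. Hence
\begin{equation}\label{eq:ZW}
\sum_{I,J}\big(Z_{IJ}^2+W_{IJ}^2\big)=|\psi|^2+|\lambda|^2 .
\end{equation}
In these variables the bracket in \eqref{eq:dP} is
\begin{equation}
\tfrac12(k-b)^{mn}Z_{mn}+\delta\sigma\,Z_{00}+\tfrac12v^m(Z_{0m}-Z_{m0})+\tfrac14e^\phi c_{IJ}W_{IJ}.
\end{equation}
The metric \eqref{eq:metric} is diagonal in $(k-b)_{mn}$, $\delta\sigma$, $v^m$ and $c_{IJ}$, with $\sum c_{IJ}^2=8|c|^2$. Summing over all indices, we find
\begin{equation}
\cG^{MN}P_MP_N=\int_X e^{-f}\Big[2Z_{mn}^2+2Z_{00}^2+(Z_{0m}-Z_{m0})^2+2W_{IJ}^2\Big].
\end{equation}
The bracket is twice \eqref{eq:ZW}, minus $(Z_{0m}+Z_{m0})^2$. To evaluate these seven missing components, note that \eqref{eq:shifts} implies, for any doublet,
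\begin{equation}\label{eq:norm}
\ip{\chi}{\psi_m+\Gamma_m\sE\chi}=\tfrac12\partial_m|\chi|^2 .
\end{equation}
For a unit doublet, therefore, $Z_{0m}+Z_{m0}=\ip{\chi}{\psi_m-\Gamma_m\lambda}=\ip{\Gamma_m\chi}{\nu}$. We conclude that
\begin{equation}\label{eq:grad}
\cG^{MN}P_MP_N=\int_X e^{-f}\Big(2|\psi|^2+2|\lambda|^2-\sum_m\ip{\Gamma_m\chi}{\nu}^2\Big).
\end{equation}

Finally, $e^{-f}\vol=e^{2A}\mu$ and $e^A\nu=P\chi+\rho$, where $\int_X\mu\ip{\chi}{\rho}=0$. Subtracting \eqref{eq:grad} from \eqref{eq:squares} gives \eqref{eq:main}.

\subsection{Supersymmetric vacua}\label{sec:vacua}

The combination $u\chi+\delta\chi$ in \eqref{eq:dP} is an arbitrary doublet, subject only to $\int_X\mu u=0$. Thus $P$ is stationary in the auxiliary fields if and only if $\rho=0$. Given this, \eqref{eq:grad} shows that $P_M=0$ if and only if $\psi_m=\lambda=0$. Moreover, by \eqref{eq:norm}, every solution of \eqref{eq:KSE} has constant norm, so nothing is lost by taking $|\chi|=1$. \emph{The critical points of $P$ are therefore exactly the solutions of \eqref{eq:KSE}, and $m=P$.}

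Suppose in addition that the sources are calibrated. Then each term of \eqref{eq:main} other than $-4P^2$ is quadratic in quantities that vanish. Hence $V$ is stationary and equal to $-4P^2$.

The identity also constrains vacua without supersymmetry. Stationarity of $V$ in $\mu$ is the warp constraint
\begin{equation}\label{eq:warp}
\delta_nV=V\int_X\mu\,n\qquad\text{for all functions } n .
\end{equation}
If it holds, then \eqref{eq:Qn} gives, for any eigenspinor $\cM\chi=m\chi$,
\begin{equation}\label{eq:bound}
(4m^2+V)\int_X\mu\,|\chi|^2=2\int_X e^{-f}\big(|\psi|^2+|\lambda|^2\big)+V_{\rm cal}(\chi).
\end{equation}
Without O-planes, every eigenvalue thus obeys $4m^2\ge-V$, and an eigenspinor that saturates the bound is a Killing spinor. This is the analogue of Friedrich's inequality \cite{Friedrich} with warping and all fluxes included.

\section{Heterotic and type I flux compactifications}\label{sec:het}

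\subsection{The Bianchi identity and the kinetic terms}

For the heterotic string we take $s=1$ and $\chi=(0,\eta)$, and drop the RR fields. Following \cite{BdR}, we treat the connection on $TX$ as an independent gauge field. Let $\cY$ be the combined curvature of the gauge and tangent bundles. Let $q$ be the invariant bilinear form that is positive on the gauge algebra and negative on $\mathfrak{so}(7)$. The Bianchi identity and the additional term in the potential are
\begin{equation}
\dd H=-\frac{\alpha'}4\,q(\cY\w\cY),\qquad V_{\alpha'}=\frac{\alpha'}8\int_X e^{-f}q(\cY,\cY).
\end{equation}
A variation $a$ of the connections adds $\frac{\alpha'}8\int_X\mu\,q(a,a)$ to the metric \eqref{eq:metric}. With $b$ now the gauge-invariant variation of $B$, we have $\delta H=\dd b-\frac{\alpha'}2q(a\w\cY)$.

\subsection{Real superpotential and scalar potential}

The functional \eqref{eq:Pforms} becomes
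\begin{equation}\label{eq:Phet}
P_{\rm het}=\frac14\int_X e^{2A}\Big[H_7+e^{-2\phi}\big(\tfrac12\Phi\w\dd\Phi-\Psi\w H\big)\Big].
\end{equation}
This extends the superpotentials of \cite{dlO,AMTW} to an arbitrary warp factor. We now show that it satisfies \eqref{eq:main}, with $V=V_{\rm curv}+V_{\rm flux}+V_{\alpha'}$ and $V_{\rm cal}=0$.

The last term of \eqref{eq:Qgen} no longer vanishes. Using
\begin{equation}
q(\slashed\cY\eta,\slashed\cY\eta)=q(\cY,\cY)-\ip{\eta}{\cl\big(q(\cY\w\cY)\big)\eta},
\end{equation}
we find
\begin{equation}\label{eq:Vhet}
V=Q(\chi)+\frac{\alpha'}8\int_X e^{-f}\,q(\slashed\cY\eta,\slashed\cY\eta).
\end{equation}
The variation \eqref{eq:dP} acquires one new term,
\begin{equation}
\delta_aP=\frac{\alpha'}8\int_X w\;q\big(a^m,\ip{\gamma_m\eta}{\slashed\cY\eta}\big).
\end{equation}
The spinor $\slashed\cY\eta$ is orthogonal to $\eta$, so it is spanned by the $\gamma_m\eta$. The contribution of $\delta_aP$ to $\cG^{MN}P_MP_N$ is therefore exactly the last term of \eqref{eq:Vhet}. The other scalars still give \eqref{eq:grad}, because $a_1=0$ and $S=0$ imply $W=0$. This proves the claim.

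The identity holds for every connection on $TX$, so it may be evaluated on the torsionful spin connection after taking the derivatives. The critical points satisfy \eqref{eq:KSE} together with the instanton condition $\slashed\cY\eta=0$.

NS5-branes add a decomposable four-form $\theta$ to $\dd H$, and $\frac12\int e^{-f}|\theta|$ to $V$. Writing $\slashed\theta=|\theta|U$, equation \eqref{eq:Qgen} shows that they contribute $V_{\rm cal}=\frac14\int e^{-f}|\theta|\,|\eta+U\eta|^2$.

At this order, type I is related to the $\mathrm{SO}(32)$ theory by a field redefinition. One multiplies the ten-dimensional metric by $e^{-\phi}$, reverses the sign of $\phi$, and renames $(H,H_7)$ as $(F_3,F_7)$. This leaves $\mu$ invariant and carries \eqref{eq:main} over unchanged. The superpotential \eqref{eq:Phet} turns into \eqref{eq:PIIB} below.

\section{Eliminating the auxiliary fields}\label{sec:aux}

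\subsection{The extra term is necessary}

Take type IIB on $T^7$ with $g=e^{2u}\delta$, no flux, and constant $A$ and $\phi$. Let $\eta_2=-\eta_1$ be constant in the rescaled frame, with $a_1=a_2$. The only torsion class is then $\tau_1=\dd u$. One has $\lambda=\nu=3\slashed\tau_1\chi$ and $|\psi|^2=\frac32|\tau_1|^2$, so $P=0$. The gradient term and the $\rho$-term of \eqref{eq:main} give
\begin{equation}
V=(12-27)\int_X e^{-f}|\tau_1|^2 .
\end{equation}
This agrees with Bryant's formula \cite{Bryant}, according to which $\int R=30\int|\tau_1|^2$. For non-constant $u$ we have $V<0$ and $P=0$, so \eqref{eq:N1} cannot hold with any positive metric. Restoring it requires solving $\rho=0$.

\subsection{Existence and uniqueness}

Let $(\varphi_0,\mu_0,\chi_0)$ be a smooth solution of \eqref{eq:KSE}, in any of the five theories. \emph{Assume that $P$ is a simple eigenvalue of $\cM$ there. Then, for all $\varphi$ near $\varphi_0$ in the H\"older norm $C^{2,\alpha}$, the equation $\rho=0$ has a unique solution $(\mu,\chi)$ near $(\mu_0,\chi_0)$, and it depends smoothly on $\varphi$.}

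For type II with calibrated D-branes and no O-planes, \eqref{eq:bound} shows that the assumption means that \eqref{eq:KSE} has exactly one solution with $m=P$, up to scale. The assumption also holds for the heterotic standard embedding on a manifold of holonomy $G_2$. There $\cM$ is a multiple of $\slashed\nabla$, whose kernel is spanned by the parallel spinor.

For the proof, write $\mu=r\mu_0$ and $\xi=r\chi$. Let $\cM_\varphi$ be the operator \eqref{eq:M} built from $\varphi$ and $\mu_0$. Replacing $\mu_0$ by $\mu$ only shifts $A$ by $\log r$, so $\cM\chi=\cM_\varphi\xi$. The equation $\rho=0$ is therefore equivalent to
\begin{equation}\label{eq:auxeq}
\cM_\varphi\,\xi=p\,\frac{\xi}{|\xi|},\qquad\int_X\mu_0\,|\xi|=1,
\end{equation}
for a nowhere-vanishing doublet $\xi$ and a constant $p$, which then equals $P$. Near $(\chi_0,P)$ these equations define a smooth map $C^{2,\alpha}\times\mathbb R\to C^{1,\alpha}\times\mathbb R$ that depends smoothly on $\varphi$.

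We now drop the subscript $0$. With $u=\ip{\chi}{\delta\xi}$, the linearised equations are
\begin{equation}\label{eq:linaux}
(\cM-P)\delta\xi+Pu\chi=\delta p\,\chi,\qquad\int_X\mu u=0 .
\end{equation}
The operator acting on $\delta\xi$ is symmetric and elliptic, and we have added one unknown and one equation. The linearisation is thus Fredholm of index zero, and it suffices to show that \eqref{eq:linaux} has only the trivial solution.

For any one-form $\omega$, anticommuting term by term gives
\begin{multline}
\{\sD-\sE,\slashed\omega\}\chi=\Big[\cl(\dd\omega-\dd A\w\omega)-w^{-1}\nabla^m(w\,\omega_m)\Big]\chi\\
-2\omega^m\psi_m-2\slashed\omega\,\sE\chi .
\end{multline}
Choose $\omega=e^A\dd u$, and set $\chi'=\slashed\omega\chi=(\cM-P)(u\chi)$. At the vacuum, $\psi_m=0$ and $e^A\sE\chi=P\chi$. Hence
\begin{equation}\label{eq:multiplet}
(\cM-P)\chi'=-e^{2\phi-A}\nabla^m\big(e^{-f}\partial_mu\big)\,\chi-4P\chi' .
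\end{equation}

Now pair \eqref{eq:linaux} with three doublets, using the measure $\mu$. Pairing with $\chi$ gives $\delta p=0$. Pairing with $u\chi$ gives
\begin{equation}
\int_X\mu\,\ip{\delta\xi}{\chi'}=-P\int_X\mu\,u^2 .
\end{equation}
Pairing with $\chi'$, which is pointwise orthogonal to $\chi$, and using \eqref{eq:multiplet}, then gives
\begin{equation}
\int_X e^{-f}|\dd u|^2+4P^2\int_X\mu\,u^2=0 .
\end{equation}
So $u$ is constant, and it vanishes because its mean is zero. It follows that $(\cM-P)\delta\xi=0$ with $\delta\xi$ orthogonal to $\chi$. Since the eigenvalue is simple, $\delta\xi=0$. The implicit function theorem completes the proof, and elliptic regularity makes $\xi$ smooth whenever $\varphi$ is.

Let $P_{\rm eff}(\varphi)$ be the value of $P$ on this solution. As $P$ is stationary in the auxiliary fields, $\partial_MP_{\rm eff}=P_M$. Therefore
\begin{equation}\label{eq:exact}
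V\big(\varphi,\mu(\varphi)\big)=\cG^{MN}\partial_MP_{\rm eff}\,\partial_NP_{\rm eff}-4P_{\rm eff}^2+V_{\rm cal}.
\end{equation}
Without sources, this is \eqref{eq:N1} for all internal profiles of the scalars near the vacuum.

\subsection{Relation to the warp constraint}

Douglas \cite{Douglas} defines the effective potential $V_*$ by choosing instead the measure $\mu_*$ that solves \eqref{eq:warp}. The two choices need not agree off shell, but they can be compared exactly. Substituting $A=A_*+\log r$ in $V$, and using \eqref{eq:warp} with $n=r^3$, gives
\begin{equation}
V(\varphi,r\mu_*)=V_*\int_X\mu_*r^3-3\int_X e^{-f_*}\,r\,|\dd r|^2 .
\end{equation}
Jensen's inequality gives $\int_X\mu_*r^3\ge1$. Hence, whenever $\mu_*$ exists and $V_*\le0$, the right-hand side of \eqref{eq:exact} is a lower bound for $V_*$. The bound is attained at supersymmetric vacua with calibrated sources.

\section{Flux compactifications on $G_2$ orientifolds}\label{sec:orient}

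\subsection{Recovering the truncated theories}

A strict $G_2$ structure has $a_1=a_2$ and $\eta_2=-s\eta_1$. Then $\Omega=1-\Psi$ in type IIA and $\Omega=\Phi-\vol$ in type IIB, so that
\begin{align}
P_{\rm IIA}&=\frac14\int_X e^{2A}\Big[e^{-2\phi}\,\Psi\w H+e^{-\phi}\big(\Phi\w F_4-F_0\,\vol\big)\Big],\label{eq:PIIA}\\
P_{\rm IIB}&=\frac14\int_X e^{2A}\Big[\tfrac12e^{-2\phi}\,\Phi\w\dd\Phi+e^{-\phi}\big(F_7-\Psi\w F_3\big)\Big].\label{eq:PIIB}
\end{align}
To compare with \cite{AMTW}, take $A$ and $\phi$ constant. Set $g=e^{\phi/2}g_E$ and $e^A=e^{\phi/4}/\cV$, where $\cV$ is the volume in the Einstein-frame metric $g_E$. Then \eqref{eq:Phet}, \eqref{eq:PIIA} and \eqref{eq:PIIB} become the superpotentials given there, apart from the sign of $F_0$.

The assumptions of \cite{AMTW} make both extra terms in \eqref{eq:main} vanish. The sources are calibrated. The components of $\rho$ along $\Gamma_m\chi$ and $\Sigma\Gamma_m\chi$ are one-forms, and none are retained. The component along $\chi$ is a constant with zero mean. The component along $\Sigma\chi$ is proportional to $\frac72\tau_0-h$ in type IIA and to $(H,\Phi)-h$ in type IIB. These are constants that are odd under the orientifold.

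One-forms can now be retained as well. In a truncation to the fields invariant under a transitive group, $\cM$ acts on the invariant doublets as a finite symmetric matrix. Each unit eigenvector solves $\rho=0$, at any point of field space, and $P$ is the corresponding eigenvalue.

\subsection{The O4/O8 and O3/O7 branches}

Take $a_1=a_2$ and $\eta_2=\slashed\omega\eta_1$ for a unit one-form $\omega$, which defines an $SU(3)$ structure. From $8\eta_1\eta_2^T=-8\eta_1\eta_1^T\slashed\omega$ we obtain
\begin{equation}
\Omega_{\rm IIA}=\star\omega-\omega\w\Phi_1-\iota_\omega\Phi_1,\qquad \Omega_{\rm IIB}=-\omega+\iota_\omega\Psi_1+\omega\w\Psi_1 .
\end{equation}
A source is calibrated when $(j_a,\Omega)=|j_a|$. Since $j_a$ has the opposite parity to $F$, type IIA sources are calibrated by $\Omega_{\rm IIB}$, and type IIB sources by $\Omega_{\rm IIA}$. The components of degree $1$ and $5$ admit O8- and O4-planes, and those of degree $2$ and $6$ admit O7- and O3-planes. Equations \eqref{eq:Pforms} and \eqref{eq:main} thus also cover the branches left out of \cite{AMTW}.

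\subsection{The Romans term and the $B_2$ axions}

In the Einstein-frame variables of \cite{AMTW}, write
\begin{equation}
P=P_H+P_4+P_0=\frac1{4\cV^2}\int_X\Big(e^{-\phi/2}\Psi\w H+e^{\phi/4}\Phi\w F_4+\epsilon\,e^{5\phi/4}F_0\,\vol\Big).
\end{equation}
We found $\epsilon=-1$, whereas \cite{AMTW,ACW} use $\epsilon=+1$. This is not a matter of convention. We use the same $\dd_H$ and the same relation $\star\alpha=-\alpha\w\Phi$ on $\Lambda^2_{14}$. Any change of signs that preserves the Bianchi identities multiplies $F_0$ and $F_4$ by the same factor.

The sign can be checked within the truncated theory. The inverse metric for $(\phi,\log\cV)$ is $\mathrm{diag}(4,\frac74)$. The weights of $P_H$ are $(-\frac12,-\frac{10}7)$, and those of $P_0$ are $(\frac54,-1)$. Their cross term in \eqref{eq:N1} is therefore $(-5+5-8)P_HP_0$. A second cross term comes from the axions $B=b^a\Upsilon_a$, for which
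\begin{equation}
\begin{gathered}
\partial_{b^a}P=-\frac1{4\cV^2}\int_X\Upsilon_a\w\big(e^{-\phi/2}\dd\Psi+e^{\phi/4}\star F_2\big),\\
\cG_{ab}=\frac{e^{-\phi}}{4\cV}\int_X\Upsilon_a\w\star\Upsilon_b .
\end{gathered}
\end{equation}
The two cross terms add up to
\begin{equation}
-\frac{e^{3\phi/4}}{2\cV^3}\int_X\Psi\w\big(\dd F_2+\epsilon F_0H\big).
\end{equation}
The O6/D6 current is $\dd F_2-F_0H$. When both pieces are present, this reproduces the source term only for $\epsilon=-1$. For $\dd\Psi=0$ the first piece drops out, and this test does not see the sign.

The sign still affects the spectrum on manifolds of $G_2$ holonomy. We repeat the computation of \cite{ACW}, within the same truncation, keeping $\epsilon$ general. The dilaton and volume equations give $P_H:P_4:P_0=3:-4:2$, so $P_0=2P$. The axions sit at $F_2=0$, where they do not mix with other fields. The term $\frac12F_0B\w B$ in $F_4$ gives
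\begin{equation}
\cG^{ac}\partial_{b^c}\partial_{b^b}P=\kappa\,\delta^a_b,\qquad\kappa=-\frac{e^{5\phi/4}F_0}{\cV}=-8\epsilon P .
\end{equation}
By \eqref{eq:N1}, $m_b^2=\kappa^2-4P\kappa$ and $L^{-2}=4P^2$. Hence $m_b^2L^2=16+8\epsilon$, and supersymmetric vacua have
\begin{equation}
m_b^2L^2=8,\qquad\Delta_b=1+\sqrt{1+m_b^2L^2}=4 .
\end{equation}
The value $\Delta_b=6$ belongs to the configuration with the opposite sign of $F_0F_4$. That configuration is not a critical point of \eqref{eq:Pforms} for $\eta_2=\pm\eta_1$. By Section~\ref{sec:vacua}, it does not solve the Killing spinor equations for this $G_2$ structure.

\section{Conclusions and outlook}\label{sec:concl}

We have shown that the expectation value of the gravitino mass operator is a real superpotential for all five string theories on a seven-manifold. It determines the warped, untruncated scalar potential through \eqref{eq:main}, and its critical points are the supersymmetric configurations. Apart from uncalibrated sources, the only obstruction to the $\mathcal N=1$ formula is a non-positive term associated with the warp profile and the spinor. That term can be removed near every non-degenerate supersymmetric vacuum. The general formula also fixes the sign of the Romans term, and with it the dimension $\Delta_b=4$ of the type IIA $B_2$ axions.

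Three questions remain open. We solved \eqref{eq:auxeq} only locally in field space, and in homogeneous truncations. The singular limit of localised O-planes requires control of boundary terms in a region where supergravity breaks down. Finally, the physical Kaluza--Klein spectrum involves the mixing of scalars with massive vectors and gravitons, so it does not follow from the Hessian of \eqref{eq:exact} alone. Progress on the last two would allow scale separation to be tested without assuming a truncation.

\appendix

\section{The ten-dimensional supersymmetry conditions}\label{app:10d}

We use the democratic formulation \cite{BKORV}, in the form given in \cite{Tomasiello} but with the two supersymmetry parameters exchanged. Hats denote ten-dimensional Clifford images, and ``rev'' reverses the order of indices. The conditions are
\begin{equation}
\begin{gathered}
\big(\nabla_M+\tfrac14\hat H_M\big)\varepsilon_1-\tfrac s{16}e^\phi\hat F_{10}^{\rm rev}\hat\Gamma_M\varepsilon_2=0,\\
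\big(\nabla_M-\tfrac14\hat H_M\big)\varepsilon_2+\tfrac1{16}e^\phi\hat F_{10}\hat\Gamma_M\varepsilon_1=0,\\
\big(\hat\Gamma^M(\nabla_M-\partial_M\phi)\pm\tfrac14\hat H\big)\varepsilon_{1,2}=0 .
\end{gathered}
\end{equation}
Let $\varrho_\mu$ be real three-dimensional gamma matrices with $\varrho^{012}=1$. Let $\sigma_1,\sigma_3$ be Pauli matrices, and put $\mathsf J=\sigma_1\sigma_3$. In an orthonormal frame we take
\begin{equation}
\hat\Gamma_\mu=\varrho_\mu\otimes\sigma_1\otimes1,\qquad\hat\Gamma_m=1\otimes\mathsf J\otimes\gamma_m .
\end{equation}
The chirality operator is $\sigma_3$, with eigenvectors $\vartheta_\pm$ satisfying $\mathsf J\vartheta_\pm=\pm\vartheta_\mp$. The spinor ansatz is
\begin{equation}
\varepsilon_1=e^{A/2}\zeta\otimes\vartheta_+\otimes\chi_1,\qquad\varepsilon_2=e^{A/2}\zeta\otimes\vartheta_s\otimes\chi_2,\qquad\nabla_\mu\zeta=-m\varrho_\mu\zeta ,
\end{equation}
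where the last equation refers to the unwarped metric.

With $\vol_3$ the warped external volume form, the fluxes are
\begin{equation}
H_{10}=H+h\,\vol_3,\qquad F_{10}=F+\vol_3\w\tilde F .
\end{equation}
Self-duality reads $\hat F_{10}=\hat F(1-\sigma_3)$. It says that $\tilde F$ has the opposite parity to $F$ and the same seven-dimensional Clifford image. It also doubles the contribution of $F$ in the gravitino equations. The pair $(\hat F,\hat F^{\rm rev})$ equals $(\slashed F^T,\slashed F)$ in type IIA and $(-\mathsf J\slashed F^T,\mathsf J\slashed F)$ in type IIB. For the NSNS flux we have $\hat H_m=-\slashed H_m$, $\hat H_\mu=h\varrho_\mu$ and $\sigma_1\hat H=h-\sigma_3\slashed H$.

The internal gravitino, external gravitino and dilatino equations then become, respectively,
\begin{equation}
\psi_m=0,\qquad\sE\chi=me^{-A}\chi,\qquad(\sD+\sE)\chi=3me^{-A}\chi .
\end{equation}
These are equivalent to \eqref{eq:KSE}.

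The external part of $\dd_{H_{10}}F_{10}=0$ is the RR field equation, $\dd_H(e^{3A}\tilde F)+e^{3A}hF=0$. On the other hand, \eqref{eq:dflux} and \eqref{eq:ibp} give
\begin{equation}
\delta_cV=\frac12\int_X e^{3A}\big[(F,\dd_Hc)+h(F,c)\big]=\frac12\int_X\big(\dd_H(e^{3A}\tilde F)+e^{3A}hF,\,c\big).
\end{equation}
The agreement fixes the sign and coefficient of the last term in \eqref{eq:fluxes}.

\section{Derivation of the potential and the kinetic terms}\label{app:kin}

The NSNS action is $2\pi\int\sqrt{-G}\,e^{-2\phi}\big(R_{10}+4(\partial\phi)^2-\frac12|H|^2\big)$. As in \cite{AMTW}, we normalise the reduced action as $4\pi\int\sqrt{-g_3}\,\big(\frac12R_3-V+\dots\big)$. For $x$-independent fields,
\begin{equation}
R_{10}=e^{-2A}R_3+R-6\nabla^2A-12|\dd A|^2 .
\end{equation}
After integration by parts, the gradient terms combine into
\begin{equation}
4|\dd\phi|^2-12\,\dd A\cdot\dd\phi+6|\dd A|^2=|\dd f|^2-3|\dd A|^2 .
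\end{equation}
This gives \eqref{eq:Vcurv}. The terms $V_{\rm flux}$ and $V_{\rm loc}$ are the energies of the internal field strengths and of the DBI action, whose tension is $2\pi$ in our units.

The terms with two external derivatives contain no internal derivatives. At each point of $X$ they are therefore those of a torus reduction. In terms of $\hat g_{\mu\nu}=e^{2A-2\sigma}g_{\mu\nu}$, the NSNS terms are
\begin{equation}
2\pi\sqrt{-\hat g}\,\Big(\hat R-(\partial\sigma)^2-\tfrac14g^{mp}g^{nq}\big(\partial g_{mn}\cdot\partial g_{pq}+\partial B_{mn}\cdot\partial B_{pq}\big)\Big).
\end{equation}
Since $e^{A-\sigma}\dd^7y=\mu$, passing to $g_{\mu\nu}$ gives the first three terms of \eqref{eq:metric}. It also gives $\frac12R_3+\int_X\mu\,(\partial\log\mu)^2$. The last term has the sign of a conformal mode of gravity, which is why $\mu$ is not counted among the scalars.

As usual, we describe the NSNS and RR vectors by the dual components of $H_7$ and $F$, which have one external leg. By \eqref{eq:fluxes}, the components with one external leg are $\dd x^\mu\w e^{-2\phi}\iota_{v_\mu}\vol$ and $\dd x^\mu\w c_\mu$. Here $v_\mu$ and $c_\mu$ are given by \eqref{eq:tangent} with $\delta=\partial_\mu$. Inserting them in $-\frac12e^{2\phi}|H_7|^2-\frac12|F|^2$ gives the last two terms of \eqref{eq:metric}.

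\begin{thebibliography}{99}
\bibitem{FTV} F.~Farakos, G.~Tringas and T.~Van Riet, \emph{No-scale and scale-separated flux vacua from IIA on G2 orientifolds}, arXiv:2005.05246.
\bibitem{EFT} M.~Emelin, F.~Farakos and G.~Tringas, \emph{Three-dimensional flux vacua from IIB on co-calibrated G2 orientifolds}, arXiv:2103.03282.
\bibitem{VH} V.~Van Hemelryck, \emph{Scale-separated AdS$_3$ vacua from $G_2$-orientifolds using bispinors}, arXiv:2207.14311.
\bibitem{AMTW} A.~Aikot, Z.~Miao, G.~Tringas and T.~Wrase, \emph{$G_2$ flux compactifications}, arXiv:2605.06800.
\bibitem{ACW} A.~Aikot, J.~Choi and T.~Wrase, \emph{Three-dimensional vacua of $G_2$ flux compactifications}, arXiv:2610.14313.
\bibitem{dlO} X.~de la Ossa, M.~Larfors, M.~Magill and E.~E.~Svanes, \emph{Superpotential of three dimensional $\mathcal N=1$ heterotic supergravity}, arXiv:1904.01027.
\bibitem{AS} A.~Ashmore and S.~Sethi, \emph{A real superpotential for M-theory on eight-manifolds}, arXiv:2610.12439.
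\bibitem{JW} C.~Jeschek and F.~Witt, \emph{Generalised $G_2$-structures and type IIB superstrings}, hep-th/0412280.
\bibitem{DLPPT} G.~Dibitetto, G.~Lo Monaco, A.~Passias, N.~Petri and A.~Tomasiello, \emph{AdS$_3$ solutions with exceptional supersymmetry}, arXiv:1807.06602.
\bibitem{MT} N.~T.~Macpherson and A.~Tomasiello, \emph{$\mathcal N=(1,1)$ supersymmetric AdS$_3$ in 10 dimensions}, arXiv:2110.01627.
\bibitem{LMMT} D.~L\"ust, F.~Marchesano, L.~Martucci and D.~Tsimpis, \emph{Generalized non-supersymmetric flux vacua}, arXiv:0807.4540.
\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, \emph{Supergravity as generalised geometry II: $E_{d(d)}\times\mathbb R^+$ and M theory}, arXiv:1212.1586.
\bibitem{GMT} S.~Giri, L.~Martucci and A.~Tomasiello, \emph{On the stability of string theory vacua}, arXiv:2112.10795.
\bibitem{NS} H.~Nicolai and H.~Samtleben, \emph{Maximal gauged supergravity in three dimensions}, hep-th/0010076.
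\bibitem{BS} A.~Baguet and H.~Samtleben, \emph{$E_{8(8)}$ exceptional field theory: geometry, fermions and supersymmetry}, arXiv:1607.03119.
\bibitem{BBGLR} K.~Becker, M.~Becker, S.~Guha, W.~D.~Linch and D.~Robbins, \emph{M-theory potential from the $G_2$ Hitchin functional in superspace}, arXiv:1611.03098.
\bibitem{Bismut} J.-M.~Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math.\ Ann.\ \textbf{284} (1989) 681.
\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Commun.\ Math.\ Phys.\ \textbf{144} (1992) 581.
\bibitem{MS} L.~Martucci and P.~Smyth, \emph{Supersymmetric D-branes and calibrations on general $\mathcal N=1$ backgrounds}, hep-th/0507099.
\bibitem{Friedrich} T.~Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math.\ Nachr.\ \textbf{97} (1980) 117.
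\bibitem{BdR} E.~Bergshoeff and M.~de Roo, \emph{The quartic effective action of the heterotic string and supersymmetry}, Nucl.\ Phys.\ B \textbf{328} (1989) 439.
\bibitem{Bryant} R.~L.~Bryant, \emph{Some remarks on $G_2$-structures}, math/0305124.
\bibitem{Douglas} M.~R.~Douglas, \emph{Effective potential and warp factor dynamics}, arXiv:0911.3378.
\bibitem{BKORV} E.~Bergshoeff, R.~Kallosh, T.~Ort\'in, D.~Roest and A.~Van Proeyen, \emph{New formulations of $D=10$ supersymmetry and D8--O8 domain walls}, hep-th/0103233.
\bibitem{Tomasiello} A.~Tomasiello, \emph{Generalized structures of ten-dimensional supersymmetric solutions}, JHEP \textbf{03} (2012) 073.
\end{thebibliography}

\end{document}
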